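\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{problem}[teo]{Problem}
\newtheorem{definition}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Kbar}{\overline{K}}

\begin{document}

\title{Generic ordinarity with one moving branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H30, 11G20. Secondary: 14H40, 14F40, 14G17}

\begin{abstract}
  The Newton polygon of a prime-to-$p$ abelian cover of a curve in
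  characteristic $p$ is bounded below by the $\mu$-ordinary polygon.
  For covers of the line the bound is known to be attained when all the
  branch points are generic. We consider an arbitrary base curve and
  keep the branch points in arbitrary fixed positions, except for a
  few, possibly only one. We give a numerical condition, which cannot
  be improved, under which the general cover is $\mu$-ordinary. For
  example, every pencil $y^2=R(x)(x-t)$ of genus $\gamma$ is
  generically ordinary if $p$ is odd and $p\geq 2\gamma-1$, and this
  can fail for $p=2\gamma-3$. We deduce new cases of Oort's conjecture
  on sums of Newton polygons.
\end{abstract}

\maketitle

\section{Introduction}

\begin{say}\label{intro}
  Let $k$ be an algebraically closed field of characteristic $p>0$, let
  $X$ be a smooth connected projective curve of genus $g$ over $k$, and
  let $G$ be a finite abelian group of order prime to $p$. Consider a
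  connected $G$-cover $Y\to X$ with $r$ branch points. For a character
  $\chi\colon G\to k^*$ set
  \[
    f(\chi):=\dim H^0(Y,\Omega^1)_\chi,\qquad
    n(\chi):=f(\chi)+f(\chi^{-1}).
  \]
  The Dieudonn\'e module of the Jacobian of $Y$ has one summand for each
  \emph{Frobenius orbit} $\oo=\{\chi,\chi^p,\chi^{p^2},\dots\}$. The
  slopes of this summand are $n=n(\chi)$ numbers
  $\lambda_1\leq\dots\leq\lambda_n$, each repeated $|\oo|$ times. They
  satisfy
  \begin{equation}\label{mazur}
    \lambda_1+\dots+\lambda_c\ \geq\ \frac1{|\oo|}\sum_{\tau\in\oo}
    \max\{0,\,c-f(\tau^{-1})\},\qquad c=1,\dots,n.
  \end{equation}
  The cover is \emph{$\mu$-ordinary at $\oo$} if equality holds for
  every $c$, and \emph{$\mu$-ordinary} if this happens at every orbit.
  The last condition says that the Jacobian lies in the open Newton
  stratum of the Shimura variety defined by the action of $G$. This is
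  also the open Ekedahl--Oort stratum \cite[Thm.~1.3.7]{moonen-st}.
\end{say}

A family of covers is usually much smaller than this Shimura variety, so
there is no formal reason for it to meet the open stratum. The following
results concern the largest families.

\begin{teo}\label{known}
  Let $X=\PP^1$ and assume that all the branch points are generic.
  \begin{enumerate}
  \item[a)] For large $p$ the $p$-rank of $Y$ is the $\mu$-ordinary one.
    See \cite[Thm.~6.1]{bouw}.
  \item[b)] If $r\leq5$ and $p>|G|(r-2)$, the cover is $\mu$-ordinary.
    See \cite{lms}, and \cite{lmpt} for further cases obtained by
    clutching.
  \item[c)] The cover is $\mu$-ordinary for all $r$ and $p$. See
    \cite{blache}.
  \end{enumerate}
\end{teo}

\begin{say}
  These results give no information on a prescribed one-parameter
  family, which might lie entirely in the complement of the open
  stratum. Katz \cite{katz-talk} raised the question of generic
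  ordinarity for explicit one-parameter families of hyperelliptic
  curves. Zhu \cite{zhu1,zhu2} has recently constructed generically
  ordinary ones and proved a density theorem for them. For covers, the
  basic one-parameter families are obtained by moving a single branch
  point. Rains \cite[Thm.~10.1]{rains} proved that, for cyclic covers
  with enough branch points, their prime-to-$p$ monodromy is large,
  whatever the base curve and the other branch points may be. His proof
  lifts the family to characteristic zero, so it does not apply to
  invariants at $p$. For these families the question takes the
  following form.
\end{say}

\begin{problem}\label{problema}
  Keep $X$ and some of the branch points fixed, and move the others. For
  which $p$ is the general cover $\mu$-ordinary at the orbits that vary,
  for every choice of the fixed data?
\end{problem}

We answer this by a bound which is optimal as a function of $n(\chi)$.
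Call $x_1,\dots,x_s$ the moving branch points and $x_{s+1},\dots,x_r$ the
fixed ones (see Definition \ref{defcover}). Let $e_i(\chi)$ be the order
of the restriction of $\chi$ to the inertia group at $x_i$, and set
\[
  S(\chi):=\{i\leq s: e_i(\chi)>1\},\qquad
  w(\chi):=\sum_{i\in S(\chi)}\left\lceil \frac{p}{e_i(\chi)}\right\rceil .
\]
The numbers $w(\chi)$ and $n(\chi)$ are constant on Frobenius orbits.

\begin{teo}\label{main}
  Let $Y$ be a $G$-cover of $X$ with $s$ generic branch points, the
  curve $X$ and the other branch points being arbitrary. If $\chi\neq1$
  and
  \begin{equation}\label{star}\tag{$\ast$}
    w(\chi)\geq n(\chi)-1,
  \end{equation}
  then $Y$ is $\mu$-ordinary at the orbit of $\chi$.
\end{teo}

\begin{say}
  For $s=1$ and $e_1(\chi)>1$, condition \eqref{star} reads
  $p>e_1(\chi)(n(\chi)-2)$. So if the inertia group $I$ at $x_1$ has
  order $e$ and
  \[
    p>e\,(2g+r-4),
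  \]
  moving $x_1$ alone makes the cover $\mu$-ordinary at all the orbits
  that are non-trivial on $I$. The remaining orbits come from the curve
  $Y/I$, which does not vary.

  At the other extreme, let $X=\PP^1$ and $s=r-3$. A character
  $\chi\neq1$ is ramified at $n(\chi)+2$ points, and at least
  $n(\chi)-1$ of them move. Thus \eqref{star} holds for every $p$, and
  Theorem \ref{known}(c) is a special case of Theorem \ref{main}.
\end{say}

For double covers self-duality gives a better constant.

\begin{teo}\label{double}
  Let $p$ be odd, let $Y$ be a double cover of $X$ with $s\geq1$ generic
  branch points, and let $P$ be its Prym variety. If
  $s(p+1)\geq 2\dim P$, then $P$ is ordinary.
\end{teo}

In particular, if $R\in k[x]$ is any squarefree polynomial of degree
$2\gamma$ or $2\gamma+1$, the pencil $y^2=R(x)(x-t)$ is generically
ordinary for all odd $p\geq2\gamma-1$. For smaller $p$ we compute its
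generic $a$-number in Proposition \ref{anumber}. Neither of the two
bounds can be lowered.

\begin{teo}\label{sharp}
  \begin{enumerate}
  \item[a)] For every even $n\geq4$ there are infinitely many $p$ for
    which some cyclic cover of $\PP^1$ with $s=1$ has a character with
    $n(\chi)=n$ and $w(\chi)=n-2$, and is not $\mu$-ordinary at its
    orbit.
  \item[b)] If $p\equiv3\pmod 4$, no smooth curve of the pencil
    $y^2=x(x^{p+2}-1)(x-t)$ is ordinary. Its genus $\gamma$ satisfies
    $p=2\gamma-3$.
  \end{enumerate}
\end{teo}

\begin{say}
  Oort conjectured that if two Newton polygons occur for smooth curves,
  then so does their direct sum \cite[Conj.~8.5.7]{oort}. When the second
  polygon is ordinary, Pries proved this under the hypothesis that the
  first one occurs in the expected codimension \cite[Thm.~6.4]{pries};
  see also \cite{lmpt}. Since Theorem \ref{double} allows any base
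  curve, it yields a result without this hypothesis.
\end{say}

\begin{cor}\label{coroort}
  Let $p$ be odd and let $\nu$ be the Newton polygon of a smooth curve of
  genus $g\geq2$ over $k$. For every integer $h\geq(g-1)(1+1/p)$ there is
  a smooth curve of genus $g+h$ over $k$ with Newton polygon
  $\nu\oplus(0,1)^h$.
\end{cor}

\begin{say}
  We do not prove Oort's conjecture for smaller $h$, or for a
  non-ordinary second summand. Note also that \eqref{star} is not
  necessary for an individual family. The examples of Theorem
  \ref{sharp} use fixed branch points in special position. We do not
  know whether \eqref{star} can be dropped, for ramified characters,
  when $X$ is fixed and all the branch points move.
\end{say}

\begin{say}
  The proof compares Frobenius with the Gauss--Manin connection. The
  subspaces of de Rham cohomology produced by Frobenius and Verschiebung
  are horizontal, while the Hodge subspace is not. This principle is
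  familiar from the work of Katz \cite{katz-alg} and Ogus \cite{ogus}.
  The motion of the Hodge subspace is dual to the multiplication of
  $1$-forms into $G$-invariant quadratic differentials, a map that is
  also central in the study of special families of covers
  \cite{moonen-special}.

  If a horizontal subspace is not transverse to the Hodge subspace, we
  find two spaces of eigenforms whose products have no pole at the
  moving points. At each of these points one of the two spaces has
  therefore a base point. Differentiation lowers its multiplicity unless
  a certain exponent is divisible by $p$, and so the multiplicity is at
  least $p/e_i(\chi)$. On the other hand a theta divisor contains no
  coset of the $e$-torsion for $e\geq2$ prime to $p$, and this limits the
  total multiplicity to $n(\chi)-2$. Only the inertia groups enter these
  estimates, which is why the fixed data may be arbitrary.
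\end{say}

\begin{say}
  The paper is organized in the following way. In \S\ref{sec:covers} we
  describe the covers and compute the connection at a moving branch
  point. In \S\ref{sec:horizontal} we prove the transversality of
  horizontal subspaces. In \S\ref{sec:newton} we pass to Newton polygons
  and prove Theorems \ref{main} and \ref{double} and Corollary
  \ref{coroort}. The examples are in \S\ref{sec:examples}.
\end{say}

\section{Covers with moving branch points}\label{sec:covers}

\begin{say}
  In this section we fix the notation and carry out the local
  computation on which everything else depends, Lemma \ref{gm}.

  Let $K$ be a separable closure of the function field $k(X^s)$ and let
  $\Kbar$ be its algebraic closure. The projections $X^s\to X$ define
  points $x_1,\dots,x_s\in X(K)$.
\end{say}

\begin{definition}\label{defcover}
  A \emph{$G$-cover of $X$ with $s$ generic branch points} is a Galois
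  cover $\pi\colon Y\to X_K$ with group $G$, with $Y$ smooth and
  geometrically connected over $K$, whose branch locus consists of
  $x_1,\dots,x_s$ and of some points $x_{s+1},\dots,x_r\in X(k)$.
\end{definition}

Tame covers deform uniquely with their branch points. Hence, starting
from any connected $G$-cover of $X$ and moving $s$ of its branch points,
one gets a family whose generic fibre is as above. By semicontinuity of
Newton polygons \cite{katz-slope}, if the generic fibre is $\mu$-ordinary
at $\oo$, so are the fibres over a dense open subset of the base.

\begin{say}\label{eigen}
  Let $u$ be a uniformizer at $x_i$. Since $K$ is separably closed and
  $p\nmid|G|$, the completed local ring of $Y$ at a point over $x_i$ is
  $K[[u^{1/m_i}]]$, where $m_i$ is the order of the inertia group. The
  eigensheaf $N_\chi:=(\pi_*\Omega^1_{Y/K})_\chi$ is a line bundle on
  $X_K$. Its local sections have expansions
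  \begin{equation}\label{expansion}
    \omega=u^{-a_i}\varphi(u)\,du,\qquad \varphi\in K[[u]],
  \end{equation}
  where $a_i=a_i(\chi)\in[0,1)$ is a rational number with denominator
  $e_i(\chi)$. By the \emph{order} of $\omega$ at $x_i$ we mean its order
  as a section of $N_\chi$, that is, the order of $\varphi$. If
  $a_i(\chi)\neq0$, then $a_i(\chi^{-1})=1-a_i(\chi)$.

  Set $m:=|G|$. The $m$-th power of an eigenform is invariant, so
  \begin{equation}\label{power}
    N_\chi^{\otimes m}\cong(\Omega^1_{X_K})^{\otimes m}
    \Bigl(\sum_{i=1}^r ma_ix_i\Bigr).
  \end{equation}
  For $\chi\neq1$ we have $H^1(N_\chi)=H^1(Y,\Omega^1)_\chi=0$. Thus
  Riemann--Roch gives the Chevalley--Weil formula
  \begin{equation}\label{cw}
    f(\chi)=\deg N_\chi-g+1=g-1+\sum_{i=1}^ra_i(\chi),
  \end{equation}
  and $n(\chi)=2g-2+\#\{i\leq r:e_i(\chi)>1\}$.
\end{say}

\begin{say}\label{derham}
  Set $H:=H^1_{\mathrm{dR}}(Y/K)$ and $E:=H^0(Y,\Omega^1)\subset H$, with
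  eigenspaces $H_\chi\supset E_\chi$ of dimensions $n(\chi)$ and
  $f(\chi)$. The cup product $\langle\,,\rangle$ puts $H_\chi$ and
  $H_{\chi^{-1}}$ in perfect duality. The orthogonal of $E_\chi$ is
  $E_{\chi^{-1}}$, and the induced pairing of $H/E=H^1(Y,\OO)$ with $E$
  is Serre duality.

  Fix a separating function $z\in k(X)$ and set $t_i:=z(x_i)\in K$ for
  $i\leq s$. Then $K$ is separable algebraic over $k(t_1,\dots,t_s)$, so
  it carries the derivations $\partial_i:=\partial/\partial t_i$. The
  zeros and poles of $dz$ and the poles of $z$ are $k$-points. Hence
  $u=z-t_i$ is a uniformizer at $x_i$, and we always use this one at a
  moving point. Denote by $\nabla_i$ the Gauss--Manin derivative on $H$
  along $\partial_i$. It commutes with $G$, and the cup product is
  horizontal.
\end{say}

\begin{lemma}\label{gm}
  Let $i\in S(\chi)$ and set $a=a_i(\chi)$. Let $\omega\in E_\chi$ and
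  $\eta\in E_{\chi^{-1}}$ have expansions $u^{-a}\varphi(u)\,du$ and
  $u^{a-1}\psi(u)\,du$ at a point over $x_i$.
  \begin{enumerate}
  \item[a)] $\langle\nabla_i\omega,\eta\rangle=\pm\, m\,\varphi(0)\psi(0)$.
  \item[b)] If $\varphi=\sum_{j\geq1}c_ju^j$, then
    $\nabla_i\omega\in E_\chi$, and its expansion is
    \[
      u^{-a}\sum_{j\geq1}\bigl((\partial_ic_j)\,u^j-(j-a)\,c_j\,u^{j-1}\bigr)\,du .
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Extend $\partial_i$ to $K(X)$ so that it kills $k(X)$, and then to the
  separable extension $K(Y)$. Call $D$ the resulting derivation. It
  preserves all the local rings of $X_K$, hence those of $Y$ at the
  unramified points. At a branch point $x_j$ with $j\neq i$ it kills a
  uniformizer, namely $z-t_j$ or an element of $k(X)$. So it kills the
  $m_j$-th root of this uniformizer, and it is regular over $x_j$. Thus
  $D$ is regular on $U_0:=Y\setminus\pi^{-1}(x_i)$. The derivation
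  $D':=D+\partial/\partial z$ kills $u=z-t_i$. For the same reason it is
  regular on an affine neighbourhood $U_1$ of $\pi^{-1}(x_i)$.

  Represent classes in $H$ by \v Cech cocycles
  $(\omega_0,\omega_1,\xi)$ for this covering, with
  $\omega_0-\omega_1=d\xi$. By the description of the connection in
  \cite{katz-oda}, the class $\nabla_i\omega$ is represented by the Lie
  derivatives of $\omega$ along $D$ and $D'$, together with the
  contraction of $\omega$ with $D-D'$. If $\omega=\theta\,dz$, this
  cocycle is
  \begin{equation}\label{cocycle}
    \bigl((D\theta)\,dz,\ (D\theta)\,dz+d\theta,\ -\theta\bigr).
  \end{equation}
  Up to sign, its pairing with $\eta$ is the sum of the residues of
  $\theta\eta$ at the points over $x_i$. This form is $G$-invariant, with
  expansion $\varphi\psi\,du/u$. There are $m/m_i$ such points and each
  contributes $m_i\varphi(0)\psi(0)$. This proves (a).

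  If $\varphi(0)=0$, then $\theta=u^{-a}\varphi$ is regular over $x_i$,
  and we may assume that it is regular on $U_1$. Subtracting the
  coboundary $(0,d\theta,-\theta)$ from \eqref{cocycle}, we see that
  $\nabla_i\omega$ is the class of the regular form $(D\theta)\,dz$.
  Since $Du=-1$, this proves (b).
\end{proof}

\section{Horizontal subspaces}\label{sec:horizontal}

In this section we show that under condition \eqref{star} every
horizontal subspace of $H_\chi$ is in general position with respect to
$E_\chi$. We begin with two lemmas on line bundles. The first one is well
known; see \cite{aps} for stronger statements and \cite{hoshi} for
applications to $p$-ranks. We include its short proof.

\begin{lemma}\label{theta}
  Let $J$ be an abelian variety over an algebraically closed field, let
  $\Theta$ be an effective divisor defining a principal polarization, and
  let $e\geq2$ be invertible in the field. Then $\Theta$ contains no
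  coset of $J[e]$.
\end{lemma}
\begin{proof}
  Otherwise, after a translation, $J[e]\subset\Theta$. The sheaf
  $[e]_*\OO_J$ is the sum of the line bundles $L\in\Pic^0(J)[e]$. Hence
  \[
    H^0([e]^*\OO(\Theta))=\bigoplus_L\,[e]^*H^0(\OO(\Theta)\otimes L).
  \]
  The unique divisor in $|\OO(\Theta)\otimes L|$ is a translate of
  $\Theta$ by a point of $J[e]$, so it contains $0$. Therefore $0$ is a
  base point of $[e]^*\OO(\Theta)$. But this bundle is a translate of
  $\OO(e^2\Theta)$, which is base point free.
\end{proof}

\begin{lemma}\label{fractional}
  Let $N$ be a line bundle on $X_K$ such that
  $N^{\otimes m}\cong N_0(c_1x_1+\dots+c_sx_s)$, where $N_0$ is defined
  over $k$ and some $c_i$ is not divisible by $m$. If $H^0(N)\neq0$, then
  $\deg N\geq g$.
\end{lemma}
\begin{proof}
  This is clear for $g=0$. Assume $g\geq1$ and $m\nmid c_1$. Let $J$ be
  the Jacobian of $X$ and set $d:=\deg N$. The $m$-th power map
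  $\Pic^d(X)\to\Pic^{md}(X)$ is an \'etale $J[m]$-torsor. Pull it back
  along
  \[
    X^s\longrightarrow\Pic^{md}(X),\qquad
    (y_1,\dots,y_s)\longmapsto N_0(c_1y_1+\dots+c_sy_s).
  \]
  Then $N$ is a point of the pull-back over the generic point of $X^s$.
  Its orbit under $\Gal(K/k(X^s))$ is a coset of the monodromy group
  $\Gamma\subset J[m]$. On a slice $X\times\{\text{point}\}$ the
  monodromy is $c_1$ times the homomorphism $\pi_1(X)\to J[m]$ given by
  the Abel--Jacobi map, and this homomorphism is surjective
  \cite[\S9]{milne}. So $\Gamma$ contains $c_1J[m]=J[e]$, where
  $e=m/\gcd(m,c_1)\geq2$.

  The Galois conjugates of $N$ have non-zero sections. Hence so has
  $N\otimes L$ for every $L\in J[e]$. If $d\leq g-1$, adding an effective
  divisor of degree $g-1-d$ gives a coset of $J[e]$ inside the theta
  divisor $W_{g-1}\subset\Pic^{g-1}(X_{\Kbar})$. This contradicts Lemma
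  \ref{theta}.
\end{proof}

\begin{definition}
  A $K$-subspace $W\subset H_\chi$ is \emph{horizontal} if
  $\nabla_iW\subset W$ for $i=1,\dots,s$. It is \emph{transverse} if
  $W\cap E_\chi=0$ or $W+E_\chi=H_\chi$.
\end{definition}

\begin{lemma}\label{base}
  Let $\chi\neq1$, let $W\subset H_\chi$ be horizontal, and assume that
  $A:=W\cap E_\chi$ is non-zero. Let $T$ be the set of the
  $i\in S(\chi)$ such that all the elements of $A$ have positive order at
  $x_i$. Then
  \[
    \sum_{i\in T}\left\lceil\frac p{e_i(\chi)}\right\rceil\leq f(\chi)-1 .
  \]
  Moreover, for $i\in T$ all the elements of $A$ have order at least
  $\lceil p/e_i(\chi)\rceil$ at $x_i$.
\end{lemma}
\begin{proof}
  If $T$ is empty, the inequality only says that $E_\chi\neq0$. So assume
  that it is not. For $i\in T$ let $\alpha_i\geq1$ be the least order at
  $x_i$ of an element of $A$, and let $\omega\in A$ have this order. We
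  have $\nabla_i\omega\in W$, and $\nabla_i\omega\in E_\chi$ by Lemma
  \ref{gm}(b). Hence $\nabla_i\omega\in A$. In its expansion the
  coefficient of $u^{\alpha_i-1-a_i}du$ is
  $-(\alpha_i-a_i)c_{\alpha_i}$, with $c_{\alpha_i}\neq0$. By the
  minimality of $\alpha_i$ this coefficient vanishes. So $p$ divides the
  positive integer $e_i(\chi)(\alpha_i-a_i)$. It follows that
  $\alpha_i\geq\lceil p/e_i(\chi)\rceil$.

  The line bundle $N:=N_\chi(-\sum_{i\in T}\alpha_ix_i)$ has a non-zero
  section. By \eqref{power} it satisfies the hypothesis of Lemma
  \ref{fractional}, since $c_i=m(a_i-\alpha_i)$ is not divisible by $m$
  for $i\in T$. Using \eqref{cw} we get
  \[
    g\leq\deg N=f(\chi)+g-1-\sum_{i\in T}\alpha_i .\qedhere
  \]
\end{proof}

\begin{prop}\label{transverse}
  If $\chi\neq1$ satisfies \eqref{star}, every horizontal subspace of
  $H_\chi$ is transverse.
\end{prop}
\begin{proof}
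  Let $W$ be horizontal and not transverse. Its orthogonal
  $W^\perp\subset H_{\chi^{-1}}$ is horizontal, and the spaces
  \[
    A:=W\cap E_\chi,\qquad
    B:=W^\perp\cap E_{\chi^{-1}}=(W+E_\chi)^\perp
  \]
  are both non-zero. Let $T$ and $T'$ be the subsets of
  $S(\chi)=S(\chi^{-1})$ attached to them by Lemma \ref{base}. For
  $\omega\in A$ and $\eta\in B$ we have
  $\langle\nabla_i\omega,\eta\rangle=0$, because $\nabla_i\omega\in W$.
  Since $p\nmid m$, Lemma \ref{gm}(a) shows that $\omega$ and $\eta$
  cannot both have order $0$ at $x_i$ if $i\in S(\chi)$. Therefore
  $T\cup T'=S(\chi)$. Applying Lemma \ref{base} twice, we obtain
  \[
    w(\chi)\leq\bigl(f(\chi)-1\bigr)+\bigl(f(\chi^{-1})-1\bigr)=n(\chi)-2,
  \]
  against \eqref{star}.
\end{proof}

\section{The Newton polygon}\label{sec:newton}

\begin{say}\label{fv}
  We now bring in Frobenius. For a $K$-vector space $U$, let $U^{(p)}$ be
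  its base change along the $p$-th power map of $K$. Frobenius and
  Verschiebung of the Jacobian of $Y$ induce $K$-linear maps
  \[
    F\colon (H_\chi)^{(p)}\longrightarrow H_{\chi^p},\qquad
    V\colon H_{\chi^p}\longrightarrow (H_\chi)^{(p)} .
  \]
  We use the following standard facts \cite{oda,katz-alg}. We have
  \[
    \ker F=\im V=(E_\chi)^{(p)},\qquad \ker V=\im F .
  \]
  The maps $F$ and $V$ are adjoint for the cup product, and on regular
  forms $V$ is the Cartier operator. Both maps commute with the
  connections, where $H^{(p)}$ has the connection for which all the
  vectors $1\otimes v$ are flat. In particular $F(U^{(p)})$ and
  $V^{-1}(U^{(p)})$ are horizontal for \emph{every} subspace
  $U\subset H_\chi$.

  Set $d(\chi):=f(\chi^{-1})=n(\chi)-f(\chi)$. This is the rank of $F$ on
  $(H_\chi)^{(p)}$. For a transverse subspace $U\subset H_\chi$ of
  dimension $c$, define
  \[
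    \Phi(U):=\begin{cases}
      F(U^{(p)}) & \text{if } c\leq d(\chi),\\
      V^{-1}(U^{(p)}) & \text{if } c>d(\chi).
    \end{cases}
  \]
  This is a horizontal subspace of $H_{\chi^p}$, again of dimension $c$.
  Indeed in the first case $U\cap E_\chi=0$. In the second case
  $\dim (U\cap E_\chi)=c-d(\chi)$, while the kernel of $V$ on
  $H_{\chi^p}$ has dimension $d(\chi)$.
\end{say}

\begin{say}\label{crystal}
  Let $M=\bigoplus_\chi M_\chi$ be the contravariant Dieudonn\'e module
  of the Jacobian of $Y_{\Kbar}$. It is free over the Witt ring of
  $\Kbar$, and $M_\chi/pM_\chi=H_\chi\otimes_K\Kbar$, compatibly with $F$
  and $V$, now regarded as semilinear maps. The elementary divisors of
  $F\colon M_\chi\to M_{\chi^p}$ are $1$, with multiplicity $d(\chi)$,
  and $p$, with multiplicity $f(\chi)$. Hence for $1\leq c\leq n(\chi)$
  there is a semilinear map
  \[
    F_c:=p^{-\max\{0,\,c-d(\chi)\}}\,\textstyle\bigwedge^cF\ \colon\
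    \bigwedge^cM_\chi\longrightarrow\bigwedge^cM_{\chi^p}.
  \]
  Let $\oo$ be the orbit of $\chi$ and set $\ell:=|\oo|$. Composing these
  maps around the orbit gives a semilinear endomorphism $F_c^\ell$ of
  $\bigwedge^cM_\chi$. Its least slope is
  \[
    \ell(\lambda_1+\dots+\lambda_c)-\sum_{\tau\in\oo}\max\{0,\,c-d(\tau)\}.
  \]
  This gives \eqref{mazur}. It also shows that equality holds in
  \eqref{mazur} exactly when $F_c^\ell$ is not nilpotent modulo $p$; see
  \cite{katz-slope}.
\end{say}

\begin{lemma}\label{det}
  Let $U\subset H_\chi$ be transverse of dimension $c$. The reduction of
  $F_c$ modulo $p$ maps the line $\bigwedge^cU_{\Kbar}$ onto the line
  $\bigwedge^c\Phi(U)_{\Kbar}$.
\end{lemma}
\begin{proof}
  Set $d=d(\chi)$. If $c\leq d$, then $F_c=\bigwedge^cF$ and the
  statement is clear. Let $c>d$. Since $E_\chi$ is the image of $V$, we
  can choose elements
  \[
    v_1,\dots,v_d\in M_\chi,\qquad v'_1,\dots,v'_{c-d}\in M_{\chi^p}
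  \]
  such that the $Vv'_j$ reduce to a basis of $(U\cap E_\chi)_{\Kbar}$ and
  the $v_j$ complete it to a basis of $U_{\Kbar}$. As $FV=p$,
  \[
    F_c(v_1\wedge\dots\wedge v_d\wedge Vv'_1\wedge\dots\wedge Vv'_{c-d})
    =Fv_1\wedge\dots\wedge Fv_d\wedge v'_1\wedge\dots\wedge v'_{c-d}.
  \]
  Modulo $p$ the $v_j$ span a complement of $E_\chi$, so the $Fv_j$ form
  a basis of $\im F=\ker V$. The $v'_j$ complete it to a basis of
  $V^{-1}(U_{\Kbar})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Fix $c$ with $1\leq c\leq n(\chi)$. Choose any transverse subspace
  $U_0\subset H_\chi$ of dimension $c$. Then $U_1:=\Phi(U_0)$ is
  horizontal. Condition \eqref{star} holds for all the characters in the
  orbit of $\chi$, so $U_1$ is transverse by Proposition
  \ref{transverse}. We can therefore continue indefinitely, and we get
  transverse subspaces $U_{j+1}:=\Phi(U_j)$ of dimension $c$ for all $j$.
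  By Lemma \ref{det}, no iterate of $F_c$ modulo $p$ kills the line
  $\bigwedge^c(U_0)_{\Kbar}$. By \ref{crystal} equality holds in
  \eqref{mazur}.
\end{proof}

\begin{say}\label{selfdual}
  Let now $G=\mathbb{Z}/2\mathbb{Z}$ and let $\chi$ be its non-trivial
  character. Then $f(\chi)=\dim P$ and $S(\chi)=\{1,\dots,s\}$. The
  subspace $W:=\ker V=\im F$ of $H_\chi$ is horizontal. It is also
  isotropic, since $F$ and $V$ are adjoint and $VF=0$. The space
  $A:=W\cap E_\chi$ is the kernel of the Cartier operator on the
  anti-invariant regular forms. Its dimension is the $a$-number of $P$,
  and it vanishes if and only if $P$ is ordinary.

  For $\omega\in A$ we have $\langle\nabla_i\omega,\omega\rangle=0$. So
  by Lemma \ref{gm}(a) every element of $A$ has positive order at
  \emph{all} the points $x_1,\dots,x_s$. By Lemma \ref{base} this order
  is at least $(p+1)/2$.
\end{say}

\begin{proof}[Proof of Theorem \ref{double}]
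  If $P$ is not ordinary, then $A\neq0$ and Lemma \ref{base} applies with
  $T=\{1,\dots,s\}$. It gives $s(p+1)/2\leq\dim P-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroort}]
  Let $X$ have genus $g$ and Newton polygon $\nu$, and set $b:=h-g+1$.
  The hypothesis says that $bp\geq g-1$, and in particular $b\geq1$. Take
  $r=s=2b$. Since $p$ is odd and $K$ is separably closed,
  $\OO(x_1+\dots+x_{2b})$ has a square root. This gives a double cover
  with $2b$ generic branch points. Its Prym variety has dimension
  $g-1+b=h$, and
  \[
    s(p+1)=2bp+2b\geq2(g-1)+2b=2h .
  \]
  So it is ordinary by Theorem \ref{double}. Ordinarity is an open
  condition, hence a general specialization is a double cover $Y_0\to X$
  over $k$ with ordinary Prym variety $P_0$. The Jacobian of $Y_0$ is
  isogenous to the product of $P_0$ and the Jacobian of $X$.
\end{proof}

\section{Families that are not generically $\mu$-ordinary}\label{sec:examples}

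In this section $X=\PP^1$, $s=1$ and $x_1=t$. The exceptional order of
vanishing found in Lemma \ref{base} is the one for which $t$ enters a
form only through a $p$-th power. Such a factor does not affect the
kernel of the Cartier operator, and this leads to the examples. Recall
that the Cartier operator kills $\xi^pQ(x)\,dx$, with $\xi\neq0$ and $Q$
a polynomial, if and only if $Q$ contains no monomial $x^j$ with
$p\mid j+1$, i.e.\ if and only if $Q$ is a derivative.

\begin{prop}\label{anumber}
  Let $p$ be odd and let $R\in k[x]$ be squarefree of degree $2\gamma$ or
  $2\gamma+1$. The generic curve of the pencil $y^2=R(x)(x-t)$ has
  $a$-number
  \[
    \dim_k\Bigl\{Q\in k[x]:\ \deg Q\leq\gamma-\tfrac{p+3}2,\ \
    QR^{(p-1)/2}\text{ is a derivative}\Bigr\}.
  \]
\end{prop}
\begin{proof}
  The regular forms are the products of $dx/y$ by the polynomials of
  degree at most $\gamma-1$. By \ref{selfdual}, those in the kernel of
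  the Cartier operator are of the form
  \[
    \frac{(x-t)^{(p+1)/2}\,Q\,dx}{y}
    =\Bigl(\frac{x-t}{y}\Bigr)^p\,QR^{(p-1)/2}\,dx,
  \]
  with $Q\in K[x]$ of degree at most $\gamma-(p+3)/2$. Such a form lies
  in the kernel exactly when $QR^{(p-1)/2}$ is a derivative. This is a
  linear system for $Q$ with coefficients in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
  We start with (b). The polynomial $R=x(x^{p+2}-1)$ is squarefree of
  degree $p+3$, so $\gamma=(p+3)/2$. The exponents occurring in
  $R^{(p-1)/2}$ are among the numbers $(p-1)/2+j(p+2)$ with
  $0\leq j\leq(p-1)/2$. Such a number is congruent to $-1$ modulo $p$ if
  and only if $p\mid4j+1$. Since $4j+1<2p$, this means $p=4j+1$, which is
  excluded. So $Q=1$ satisfies the conditions of Proposition
  \ref{anumber}. The generic curve is not ordinary, and therefore no
  smooth curve of the pencil is ordinary.

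  For (a), set $q:=n-1$ and $b:=n/2$. By Dirichlet's theorem there are
  infinitely many primes $p=e(q-2)+1$ with $e>b$. Note that $p>q$ and
  $p\nmid e$. Consider the cyclic cover
  \[
    y^e=(x-t)(x^q-1)\,x^{e-b},
  \]
  and let $\chi$ be the character of $y$. The exponent $a_i(\chi)$ equals
  $1-1/e$ at $t$ and at the $q$-th roots of unity, and it equals $b/e$ at
  $0$ and $\infty$. By \eqref{cw} we have $f(\chi)=q$ and $n(\chi)=n$.
  Moreover $w(\chi)=\lceil p/e\rceil=q-1=n-2$.

  Since $p\equiv1\pmod e$, the orbit of $\chi$ is $\{\chi\}$. If the
  cover were $\mu$-ordinary at this orbit, the slope $1$ would have
  multiplicity $f(\chi)$ in $M_\chi$. Then the Cartier operator would be
  injective on $E_\chi$. Now consider
  \[
    \omega:=\frac{(x-t)^{q-2}\,y\,dx}{x\,(x^q-1)} .
  \]
  In the sense of \ref{eigen} it has order $q-1$ at $t$ and order $0$ at
  all the other points, including $\infty$. So it is a non-zero element
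  of $E_\chi$. Substituting $y=y^p\,(y^e)^{-(q-2)}$ we find
  \[
    \omega=\Bigl(\frac{y}{x(x^q-1)}\Bigr)^p\,
    x^{b(q-2)}\,(x^q-1)^{p-q+1}\,dx .
  \]
  The exponents of the polynomial on the right are among the numbers
  $b(q-2)+jq$ with $0\leq j\leq p-q+1$. Since $2b=q+1$,
  \[
    b(q-2)+jq+1=q\Bigl(j+\frac{q-1}2\Bigr),\qquad
    1\leq j+\frac{q-1}2\leq p-1 .
  \]
  This number is never divisible by $p$. Hence the Cartier operator kills
  $\omega$, and the cover is not $\mu$-ordinary at $\{\chi\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aps} R.~Auffarth, G.~P. Pirola and R.~Salvati Manni,
  \emph{Torsion points on theta divisors}, Proc. Amer. Math. Soc.
  \textbf{145} (2017), 89--99.

\bibitem{blache} R.~Blache, \emph{Generic ordinarity for abelian
  coverings of the projective line}, arXiv:2607.21033.

\bibitem{bouw} I.~I. Bouw, \emph{The $p$-rank of ramified covers of
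  curves}, Compositio Math. \textbf{126} (2001), 295--322.

\bibitem{hoshi} Y.~Hoshi, \emph{A note on torsion points on ample
  divisors on abelian varieties}, Math. J. Okayama Univ. \textbf{64}
  (2022), 1--11.

\bibitem{katz-alg} N.~M. Katz, \emph{Algebraic solutions of differential
  equations ($p$-curvature and the Hodge filtration)}, Invent. Math.
  \textbf{18} (1972), 1--118.

\bibitem{katz-slope} N.~M. Katz, \emph{Slope filtration of
  $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem{katz-talk} N.~M. Katz, \emph{How hard is it to be ordinary?},
  lecture at Banyuls-sur-Mer, May 2018.

\bibitem{katz-oda} N.~M. Katz and T.~Oda, \emph{On the differentiation of
  de Rham cohomology classes with respect to parameters}, J. Math. Kyoto
  Univ. \textbf{8} (1968), 199--213.

\bibitem{lmpt} W.~Li, E.~Mantovan, R.~Pries and Y.~Tang, \emph{Newton
  polygon stratification of the Torelli locus in PEL-type Shimura
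  varieties}, arXiv:1811.00604.

\bibitem{lms} Y.~Lin, E.~Mantovan and D.~Singhal, \emph{Abelian covers of
  $\mathbb{P}^1$ of $p$-ordinary Ekedahl--Oort type}, arXiv:2303.13350.

\bibitem{milne} J.~S. Milne, \emph{Jacobian varieties}, in Arithmetic
  Geometry, Springer, 1986, 167--212.

\bibitem{moonen-st} B.~Moonen, \emph{Serre--Tate theory for moduli spaces
  of PEL type}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004),
  223--269.

\bibitem{moonen-special} B.~Moonen, \emph{Special subvarieties arising
  from families of cyclic covers of the projective line}, Doc. Math.
  \textbf{15} (2010), 793--819.

\bibitem{oda} T.~Oda, \emph{The first de Rham cohomology group and
  Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2}
  (1969), 63--135.

\bibitem{ogus} A.~Ogus, \emph{On the Hasse locus of a Calabi--Yau
  family}, Math. Res. Lett. \textbf{8} (2001), 35--41.

\bibitem{oort} F.~Oort, \emph{Abelian varieties isogenous to a Jacobian},
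  in Problems from the Workshop on Automorphisms of Curves, Rend. Sem.
  Mat. Univ. Padova \textbf{113} (2005), 129--177.

\bibitem{pries} R.~Pries, \emph{Current results on Newton polygons of
  curves}, in Open Problems in Arithmetic Algebraic Geometry,
  International Press, 2019.

\bibitem{rains} E.~M. Rains, \emph{The monodromy of cyclic Pryms},
  arXiv:2512.19597.

\bibitem{zhu1} H.~J. Zhu, \emph{Construction of generically ordinary
  families of hyperelliptic curves}, arXiv:2606.31783.

\bibitem{zhu2} H.~J. Zhu, \emph{Generically ordinary one-parameter
  hyperelliptic families are dense}, arXiv:2608.22779.

\end{thebibliography}

\end{document}
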